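# The minimal sets of auxiliary fields of simple supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

I classify the minimal off-shell formulations of linearised simple supergravity in four dimensions without assuming a prepotential or a field content. Every formulation has at least 12+12 components. Those with exactly 12+12 are the old minimal formulation and a circle of inequivalent formulations. The new minimal and type III formulations are two points on this circle, and the others, which violate parity, appear to be new. I then prove that no point of the circle except the new minimal one admits a gravitational interaction, however many derivatives the vertices contain. Thus, under the assumptions stated below, the old minimal and new minimal sets are the only minimal auxiliary fields of interacting supergravity.

## 0. Preface

In his history of supergravity, West [1] explains why six bosonic auxiliary fields are needed to close the algebra. He presents one such set and mentions a second. In this paper I determine whether there are any others.

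I consider only $N=1$ supergravity in four dimensions, expanded about Minkowski space. The precise assumptions are in section 2.1. They exclude the variants containing three-forms, about which I make no claim, and I do not classify formulations with more than 12+12 components. Section 1 recalls earlier work, section 2 treats the free theories and section 3 their interactions. The more technical steps are in the appendix.

## 1. The known auxiliary fields

The supersymmetry transformations of the first supergravity theories [2,3] close only on the equations of motion. Off shell, modulo gauge transformations, the graviton has six components and the gravitino twelve. The six missing bosonic components were supplied in 1978 by Stelle and West [4], Ferrara and van Nieuwenhuizen [5] and Fradkin and Vasiliev [6]. Their fields $M$, $N$ and $b_\mu$ are now called the old minimal set. Sohnius and West [7] gave the new minimal set, which consists of a gauge vector and a gauge two-form. Both sets extend to the non-linear theory. There are also variants of the first in which $M$ or $N$ is the field strength of a three-form, see [8].

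In 2002 Buchbinder, Gates, Linch and Phillips [9] found a third linearised formulation with 12+12 components, called type III. In it the trace of the graviton is traded for a two-form, so even the starting point of the above count is not universal. Gates, Kuzenko and Phillips [10] then analysed a four-term ansatz for the action of a real vector superfield. They concluded that there are three minimal formulations.

Kuzenko [11] found the supercurrent of the type III theory and stressed that no non-linear extension was known. Nakayama [12] constructed a non-linear superconformal compensator for this multiplet and found that it does not allow an Einstein term. He traced this to scale invariance. He also stated, without carrying it out, that the Noether procedure would fail, and reported that experts had recognised this.

Two questions therefore remained.

- The classification in [10] assumes a prepotential and an ansatz. What are all the minimal formulations?
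- The argument in [12] concerns one superspace construction. Which minimal formulations can interact when arbitrary local vertices are allowed?

We will answer them in turn.

## 2. The minimal formulations

### 2.1 The problem

We write a free action as $\frac12\int d^4p\,\phi^\dagger K(p)\phi$, where $K$ is a Hermitian matrix of polynomials. The gauge transformations are $\delta\phi=R\zeta$, where the columns of $R(p)$ generate all polynomial solutions of $Ku=0$. The number of off-shell components is the generic rank of $K$. By a *formulation* we mean such an action with the following properties.

(a) There are finitely many real fields. They lie in finite-dimensional Lorentz representations and have the usual statistics and definite mass dimensions. The action is Poincaré invariant and contains no dimensionful constant.

(b) The action is invariant under rigid supersymmetry transformations which are linear, local, Poincaré covariant and of dimension one half. Their algebra closes up to gauge transformations without use of the field equations.

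(c) At a non-zero null momentum there are exactly four plane wave solutions modulo gauge transformations, with helicities $\pm2,\pm\frac32$. Any gauge invariant local linear expression that vanishes on these plane waves is a combination of the field equations and their derivatives.

The second part of (c) says that there is no other gauge invariant on-shell content. It excludes dipole ghosts, and also the constant field strengths of the three-form variants.

Two formulations are *equivalent* if an invertible local covariant field redefinition relates their supersymmetry transformations, modulo gauge transformations, and their actions, up to a constant factor. We allow fields that do not appear in the action to be added or dropped. We will prove the following.

**Result I.** *Every formulation has at least 12+12 components. A formulation with 12+12 components is equivalent either to the old minimal one or to exactly one of the actions $S_\vartheta$, $0\le\vartheta<\pi$, of equation (2.2.4).*

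**Result II.** *For $0<\vartheta<\pi$, no local Poincaré invariant interaction of $S_\vartheta$ that is gauge invariant to second order in the coupling constant is gravitational, in the sense defined in section 3.*

The action $S_0$ is the new minimal one. The two results therefore leave just the theories of [4,5,6] and [7].

### 2.2 The new formulations

We use the superspace conventions of [10]. Let $H_{\alpha\dot\alpha}$ be a real superfield and put

$$S_*=\int d^8z\Big\{-\tfrac1{16}H^{\alpha\dot\alpha}D^\beta\bar D^2D_\beta H_{\alpha\dot\alpha}-\tfrac14(\partial_{\alpha\dot\alpha}H^{\alpha\dot\alpha})^2+\tfrac1{48}([D_\alpha,\bar D_{\dot\alpha}]H^{\alpha\dot\alpha})^2\Big\}.\tag{2.2.1}$$

With a chiral compensator $\sigma$, the old minimal action is

$$S_{\rm old}=S_*+\int d^8z\,\{-i(\sigma-\bar\sigma)\partial_{\alpha\dot\alpha}H^{\alpha\dot\alpha}-3\sigma\bar\sigma\}.\tag{2.2.2}$$

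We define the real superfield

$$Y_\vartheta=\tfrac12\cos\vartheta\,[D_\alpha,\bar D_{\dot\alpha}]H^{\alpha\dot\alpha}+\sin\vartheta\,\partial_{\alpha\dot\alpha}H^{\alpha\dot\alpha}.\tag{2.2.3}$$

Let $U=D^\alpha\Psi_\alpha+{\rm c.c.}$ be a real linear superfield, with $\Psi_\alpha$ chiral. Our actions are

$$S_\vartheta=S_*+\tfrac16\int d^8z\,(3U+Y_\vartheta)^2 .\tag{2.2.4}$$

They are periodic in $\vartheta$ with period $\pi$, up to the sign of $U$. For $\vartheta=0$ and $\vartheta=\pi/2$ they are the new minimal and type III actions, equations (16) and (19) of [10]. For other values they contain the parity odd product of the two terms in (2.2.3), which is absent from the ansatz of [10].

Integration by parts gives, for any chiral $\sigma$,

$$\int d^8z\,\sigma Y_\vartheta=-ie^{i\vartheta}\int d^8z\,\sigma\,\partial_{\alpha\dot\alpha}H^{\alpha\dot\alpha}.\tag{2.2.5}$$

For $p^2\ne0$ we split $Y_\vartheta$ into its chiral part, its antichiral part and its linear part $Y^L_\vartheta$. By (2.2.5) the chiral part depends on $\vartheta$ only through a phase, so its contribution to (2.2.4) is independent of $\vartheta$. At $\vartheta=0$ this contribution cancels the superspin zero part of $S_*$ [10]. Hence for all $\vartheta$

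$$S_\vartheta=\tfrac12\int d^8z\,H\Box\Pi_{3/2}H+\tfrac16\int d^8z\,(3U+Y^L_\vartheta)^2 ,\tag{2.2.6}$$

where $\Pi_{3/2}$ projects on superspin $\frac32$. The content is superspin $\frac32$ plus superspin $\frac12$, that is, 12+12 components.

Both $\Pi_{3/2}H$ and $3U+Y^L_\vartheta$ are invariant under

$$\delta H_{\alpha\dot\alpha}=\bar D_{\dot\alpha}L_\alpha-D_\alpha\bar L_{\dot\alpha},\qquad \delta\Psi_\alpha=\big(\tfrac14\cos\vartheta+\tfrac i{12}\sin\vartheta\big)\bar D^2L_\alpha .\tag{2.2.7}$$

This is known for $\vartheta=0$ and $\pi/2$ [10,11], and the general case is a linear combination of these two. The coefficient in $\delta\Psi_\alpha$ never vanishes, so $\Psi_\alpha$ can be gauged away algebraically.

In appendix A2 we find the component action and verify property (c). The fermionic part is the Rarita–Schwinger action. For $\sin\vartheta\ne0$ the bosonic part is, after a local field redefinition,

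$$\mathcal L=\mathcal L_{FP}(h)-\tfrac13(G_\mu-v_\mu)^2+\tfrac13b_\mu b^\mu,\qquad v_\mu=\partial^\nu h_{\mu\nu},\quad G^\mu=\partial_\nu B^{\mu\nu}.\tag{2.2.8}$$

Here $h_{\mu\nu}$ is symmetric and traceless, $B_{\mu\nu}$ is antisymmetric, and $\mathcal L_{FP}=-\frac12(\partial_\rho h_{\mu\nu})^2+\dots$ is the Fierz–Pauli Lagrangian. The gauge parameters are $\zeta=(\xi,\lambda)$, with

$$\delta h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu-\tfrac12\eta_{\mu\nu}\partial\cdot\xi,\qquad \delta B^{\mu\nu}=\partial^\nu\xi^\mu-\partial^\mu\xi^\nu+\epsilon^{\mu\nu\rho\sigma}\partial_\rho\lambda_\sigma .\tag{2.2.9}$$

Thus the formulations with $\sin\vartheta\neq0$ all share the type III Lagrangian. They differ in their supersymmetry transformations.

### 2.3 The light cone

Counting off-shell components by superspin is an old technique [13,14]. It sees only momenta with $p^2\ne0$, and so it cannot distinguish the actions $S_\vartheta$. We supplement it with the conditions that locality imposes at the light cone.

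We normalise $\{Q_\alpha,\bar Q_{\dot\alpha}\}=p_{\alpha\dot\alpha}$ and restrict the momentum to the line

$$p_{\alpha\dot\alpha}={\rm diag}(1,t),\tag{2.3.1}$$

which crosses the light cone at $t=0$. Let $V$ be the space of field amplitudes polynomial in $t$, modulo gauge transformations. We show in appendix A1 that $V$ is a free module over $\mathbb C[t]$, and we call such a module a *lattice*. It carries the Hermitian form $(u,u')=u^\dagger Ku'$, with $t$ real. The supersymmetry algebra holds exactly on $V$, and invariance of the action makes $\bar Q$ the adjoint of $Q$.

We normalise the boost along the third axis so that $p_{1\dot1}$ and $p_{2\dot2}$ have weights $-1$ and $+1$. The unit amplitude of a field component with dimension $\Delta$ and boost weight $w$ is given degree $2-\Delta+w$, and $t$ is given degree two. For homogeneous vectors, scale and boost invariance imply

$$(u,u')={\rm const}\cdot t^{(\deg u+\deg u')/2}.\tag{2.3.2}$$

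The constant vanishes unless the exponent is a non-negative integer.

The little group of (2.3.1) is generated by the helicity $J$ and two operators $E_\pm=E_\mp^\dagger$ of degree one, with $[E_+,E_-]=2tJ$. The charge $Q_1$ has degree zero and $Q_2$ has degree one. We choose conventions in which $Q_1$ raises the helicity, $[E_+,Q_2]=tQ_1$ and $[E_-,Q_1]=Q_2$. Then

$$S_+=E_+-Q_1\bar Q_{\dot2},\qquad S_-=E_--Q_2\bar Q_{\dot1}\tag{2.3.3}$$

commute with all the supercharges. For $t\neq0$, $S_\pm/\sqrt t$ are the ladder operators of superspin.

Since $\{Q_1,\bar Q_{\dot1}\}=1$, the lattice $V$ is the orthogonal sum of $\Lambda=\ker Q_1$ and its isometric copy $\bar Q_{\dot1}\Lambda$. The lattice $\Lambda$ is preserved by the four operators of degree one

$$S_+,\quad S_-,\quad q_+=\bar Q_{\dot2},\quad q_-=Q_2,\qquad\text{with }\{q_+,q_-\}=t .\tag{2.3.4}$$

We split it into orthogonal pieces $\Lambda_\ell$, labelled by $\ell=J-\frac14$. For $t\ne0$, a multiplet of superspin $s$ contributes to $\Lambda$ the states $|m,\pm\rangle$, with $-s\le m\le s$ and $\ell=m\pm\frac14$. The operators $S_\pm$ change $m$, while $q_\pm$ change the sign label. If one of these operators does not annihilate such a state, it multiplies the norm by $t$ times a positive number.

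Appendix A1 establishes two facts.

- The lattice $\Lambda$, with its degree, its form, the label $\ell$ and the operators (2.3.4), determines the formulation up to equivalence, provided that the only maps preserving these data are constant phases.
- The Gram determinant of $\Lambda_\ell$ has a simple zero at $t=0$ if $|\ell|=\frac74$. For all other $\ell$ it is a non-zero constant.

A lattice with constant non-zero Gram determinant is called *unimodular*. A vector with coefficients in $\mathbb C[t,t^{-1}]$ belongs to such a lattice if its products with all lattice vectors are polynomials. A unimodular sublattice always splits off as an orthogonal summand.

### 2.4 The classification

A multiplet of superspin $s$ has $2(2s+1)$ bosonic components and as many fermionic ones. Suppose that there are at most 12+12 components, so that $\sum(2s+1)\le6$. Since $\Lambda_{7/4}\ne0$, exactly one multiplet has $s\ge\frac32$, and this $s$ is $\frac32$, $2$ or $\frac52$.

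By (2.3.2), a unimodular lattice of rank one has a generator of degree zero, and so all its homogeneous vectors have even degree. Two such lattices cannot be linked by a non-zero operator of degree one. If $s=\frac52$, then $\Lambda_{11/4}$ and $\Lambda_{9/4}$ have rank one and are linked by $q_-$. If $s=2$, then $\Lambda_{9/4}$ and $\Lambda_{5/4}$ have rank one and are linked by $S_-$. Hence $s=\frac32$, and the remaining multiplets are either one of superspin $\frac12$ or at most two of superspin zero.

The lattice $\Lambda_{7/4}$ has a generator $e_{7/4}$ of degree one. Changing the sign of the action if necessary, we give it norm $t$. Applying $S_-$ and $q_-$, and dividing by positive numbers and powers of $t$, we obtain the eight states $e_\ell$ of superspin $\frac32$:

$$\begin{aligned}&e_{\pm7/4},\ e_{\pm1/4}\quad\text{of degree 1 and norm }t,\\&e_{\pm5/4},\ e_{\pm3/4}\quad\text{of degree 0 and norm }1.\end{aligned}\tag{2.4.1}$$

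The action of the operators (2.3.4) on these states is fixed by the algebra. For $|\ell|=\frac74$ and $\frac54$ the lattice $\Lambda_\ell$ has rank one. It is generated by $e_\ell$, which has the degree of a generator.

For any $u\in\Lambda_{3/4}$ we have

$$\sqrt3\,t\,(e_{3/4},u)=(S_-e_{7/4},u)=(e_{7/4},S_+u).\tag{2.4.2}$$

The right-hand side is divisible by $t$, because $S_+u\in\Lambda_{7/4}$. Hence $e_{3/4}$ belongs to $\Lambda_{3/4}$, and it splits off because its norm is one. The same holds for $e_{-3/4}$. It follows that $e_{\pm1/4}=q_\mp e_{\pm3/4}$ belong to $\Lambda_{\pm1/4}$.

The vector $e_{\pm1/4}/t$ has norm $1/t$, so it is not in the lattice. By unimodularity there is then a homogeneous $n_\pm\in\Lambda_{\pm1/4}$ with $(e_{\pm1/4},n_\pm)=1$. It has degree $-1$, so by (2.3.2) its norm vanishes. Therefore

$$n_\pm=\frac{e_{\pm1/4}+y_\pm}{t},\qquad (y_\pm,y_\pm)=-t,\tag{2.4.3}$$

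where $y_\pm$ has degree one and no part of superspin $\frac32$. The pair $e_{\pm1/4},n_\pm$ has Gram determinant $-1$ and so splits off. In particular, superspin $\frac32$ cannot occur alone. Two cases remain.

**Superspin zero.** Here $y_\pm$ is a state $|0,\pm\rangle$. Since $q_\mp e_{\pm1/4}=0$, the lattice $\Lambda_{\mp1/4}$ contains

$$r_\mp=q_\mp n_\pm=q_\mp y_\pm/t .\tag{2.4.4}$$

This vector has degree zero and norm $-1$. By (2.3.2) it is orthogonal to $e_{\mp1/4}$ and $n_\mp$. Thus $\Lambda_{\pm1/4}$ has rank at least three, which requires two multiplets of superspin zero and so 12+12 components.

The vectors $e_{\pm1/4},n_\pm,r_\pm$ then form a basis of $\Lambda_{\pm1/4}$. The operators $S_\pm$ annihilate the $y$ and $r$ vectors, and the only non-zero actions of $q_\pm$ on them are

$$q_\mp y_\pm=t\,r_\mp,\qquad q_\pm r_\mp=y_\pm .\tag{2.4.5}$$

No parameter remains, so there is at most one formulation of this kind. The old minimal formulation has these superspins and is therefore the only one.

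**Superspin one half.** Now there are again 12+12 components. The complement of $e_{3/4}$ in $\Lambda_{3/4}$ is generated by a vector $f_{3/4}$ of degree zero and norm $\pm1$. We put

$$f_{1/4}=q_-f_{3/4},\qquad f_{-1/4}=S_-f_{3/4},\qquad f_{-3/4}=q_-f_{-1/4}/t .\tag{2.4.6}$$

The last vector has degree zero and so generates the complement of $e_{-3/4}$. The vector $y_\pm$ is a constant multiple of $f_{\pm1/4}$. Equation (2.4.3) then forces $f_{3/4}$ to have norm $-1$ and gives

$$n_\pm=\frac{e_{\pm1/4}+c_\pm f_{\pm1/4}}{t},\qquad |c_\pm|=1 .\tag{2.4.7}$$

This fixes all the lattices and operators. The only choices we made were the phases of $e_{7/4}$ and $f_{3/4}$, and they multiply $c_+$ and $c_-$ by a common phase. The data are therefore classified by the single invariant

$$c=c_+/c_-,\qquad |c|=1.\tag{2.4.8}$$

In both cases the degree $-1$ part of $\Lambda_{\pm1/4}$ is spanned by $n_\pm$. A map preserving the data multiplies all the $e_\ell$ by one phase. It must multiply $n_\pm$, and hence $y_\pm$ and the whole of $\Lambda$, by the same phase. The proviso in section 2.3 is thus satisfied.

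It remains to show that the actions $S_\vartheta$ realise every value of $c$ exactly once. We work in the gauge $\Psi_\alpha=0$. By (2.2.6), the map $H\mapsto(\Pi_{3/2}H,Y^L_\vartheta)$ embeds the lattices for all $\vartheta$ in one fixed graded space with one fixed form. We may therefore use the same $e_\ell$ and $f_\ell$ for all $\vartheta$.

Choose amplitudes $H_\pm$ of degree $-1$, with $\ell=\pm\frac14$ and annihilated by $Q_1$, that represent $n_\pm$ at $\vartheta=0$. For any $\vartheta$ their images have degree $-1$ and superspin $\frac32$ part $e_{\pm1/4}/t$, so they represent $n_\pm$. Since $Y_\vartheta$ is linear in $\cos\vartheta$ and $\sin\vartheta$,

$$c_\pm(\vartheta)=c_\pm(0)\cos\vartheta+c_\pm(\pi/2)\sin\vartheta .\tag{2.4.9}$$

These numbers have modulus one for all $\vartheta$. Hence each is $c_\pm(0)$ times either $e^{i\vartheta}$ or $e^{-i\vartheta}$. Consequently $c(\vartheta)$ is either constant or equal to $c(0)e^{\pm2i\vartheta}$.

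It is not constant, because $S_0$ and $S_{\pi/2}$ are inequivalent. Indeed, the first contains a scalar field that cannot be gauged away algebraically, while (2.2.8) contains no scalar. Thus $c$ goes once round the circle as $\vartheta$ runs from $0$ to $\pi$. This proves Result I.

## 3. The interactions

By an interaction we mean an action and gauge transformations

$$S=S_{(2)}+\kappa S_{(3)}+\kappa^2S_{(4)}+\dots,\qquad \delta\phi=R\zeta+\kappa\rho_\zeta\phi+\kappa^2\tau_\zeta(\phi,\phi)+\dots,\tag{3.1}$$

where $S_{(n)}$ has degree $n$ in the fields. Each term is local and Poincaré covariant, with any finite number of derivatives. This is the setting of the Noether method [1,15]. We will use $\delta S=0$ only up to order $\kappa^2$.

We take $\sin\vartheta\ne0$. Setting the fermions to zero gives an interaction of the bosonic theory. Fields that are shifted algebraically by $R$ can be set to zero order by order in $\kappa$. We may therefore assume that $S_{(2)}$ and $R$ are given by (2.2.8) and (2.2.9).

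The special feature of this theory is that $R\zeta=0$ not only for the constant parameters $a=(a^\mu,0)$, but also for the dilatation

$$X=(x^\mu,0).\tag{3.2}$$

That scale invariance is the source of the difficulty was pointed out in [12]. We turn this into a proof by requiring that such parameters be represented on the free fields, in the spirit of the admissibility condition of Konshtein and Vasiliev [16].

Write $\langle\ ,\ \rangle$ for the spacetime integral of the product of two fields, so that $S_{(2)}=\frac12\langle\phi,K\phi\rangle$, and put $S_{(3)}=\frac16\Gamma(\phi,\phi,\phi)$. Invariance at order $\kappa$ reads

$$\Gamma(R\zeta,\phi,\phi')+\langle\rho_\zeta\phi,K\phi'\rangle+\langle\rho_\zeta\phi',K\phi\rangle=0 .\tag{3.3}$$

Thus $\rho_\zeta$ is a symmetry of the free action whenever $R\zeta=0$. Such a symmetry maps solutions to solutions and gauge transformations to gauge transformations. In particular

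$$\rho_XR\zeta=R\zeta',\tag{3.4}$$

where $\zeta'$ is a differential operator acting on $\zeta$, with coefficients polynomial in $x$.

Let $W(\phi)$ be the self-dual part of the linearised Weyl tensor of $h_{\mu\nu}$. We need three observations.

First, $\rho_a$ acts on the two graviton states of momentum $p$ by a matrix $a^\mu m_\mu(p)$. The generators $E_\pm$ act trivially on these states, so covariance makes $m_\mu$ proportional to $p_\mu$ and diagonal in helicity. By (c), on all solutions

$$W(\rho_a\phi)=\gamma\,a\cdot\partial\,W(\phi)\tag{3.5}$$

for some constant $\gamma$. We call the interaction *gravitational* if $\gamma\ne0$. This says that a constant gauge parameter translates the graviton, which holds in every generally covariant theory. Result II is the statement that $\gamma=0$.

Second, write $\rho_a=a^\mu\rho_\mu$. Then $\rho_X$ is $x^\mu\rho_\mu$ plus an operator with constant coefficients. Hence $W(\rho_X\phi)-x^\mu W(\rho_\mu\phi)$ is a gauge invariant expression with constant coefficients and with the Lorentz indices of $W$. On plane waves, invariance under $E_\pm$ makes it a multiple of $W$. Thus, on all solutions,

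$$W(\rho_X\phi)=(\gamma\,x\cdot\partial+\beta)W(\phi)\tag{3.6}$$

for some constant $\beta$.

Third, let $\Sigma$ be a symmetry of $S_{(2)}$ that depends linearly and locally on arbitrary functions. Then $W(\Sigma\phi)=0$ for every solution $\phi$. For functions of compact support, $\Sigma\phi$ is a solution of compact support, and its Weyl tensor vanishes because it obeys the wave equation. By locality the same is true for all functions.

We now use invariance at order $\kappa^2$ with the parameter $X$. As $RX=0$, the quartic vertex drops out and

$$\tfrac12\Gamma(\rho_X\phi,\phi,\phi)+\langle\tau_X(\phi,\phi),K\phi\rangle=0 .\tag{3.7}$$

We replace $\phi$ by $\phi+R\zeta$ and keep the terms linear in $\zeta$. Using (3.4) and $KR=0$ we find

$$\tfrac12\Gamma(R\zeta',\phi,\phi)+\Gamma(R\zeta,\rho_X\phi,\phi)+2\langle\tau_X(\phi,R\zeta),K\phi\rangle=0 .\tag{3.8}$$

Equation (3.3) eliminates $\Gamma$. Since $\rho_X$ is a symmetry of $S_{(2)}$, the result is

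$$\langle\Sigma_\zeta\phi,K\phi\rangle=0,\qquad \Sigma_\zeta\phi=[\rho_X,\rho_\zeta]\phi-\rho_{\zeta'}\phi+2\tau_X(\phi,R\zeta).\tag{3.9}$$

By the third observation, $W(\Sigma_\zeta\phi)=0$ on solutions. We set $\zeta=a$, denote the corresponding $\zeta'$ by $a'$, and use (3.5) and (3.6) to obtain

$$W(\rho_{a'}\phi)=-\gamma^2\,a\cdot\partial\,W(\phi).\tag{3.10}$$

In appendix A3 we show that the $\xi$ component of $a'$ vanishes. In essence, invariance of the free action forces $\rho_X$ to give the graviton dimension one. The parameter $\xi$ then has dimension zero, and a constant $\xi$ is inert.

Since $Ra'=0$, it follows that $a'=(0,\partial_\mu f)$ for some function $f$. A parameter of this form is annihilated by $R$ for every $f$. The third observation therefore shows that the left-hand side of (3.10) vanishes. Hence $\gamma=0$, which proves Result II.

The argument does not apply at $\vartheta=0$, where the trace of the graviton is present and is shifted by the parameter (3.2). The new minimal formulation is thus the only point of the circle that can interact gravitationally, and by [7] it does.

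## Appendix A. Details of the proofs

### Appendix A1. Reconstruction from the light cone

Let $\mathcal F$ be the module of field amplitudes polynomial in all four components of $p$, modulo the image of $R$. It is isomorphic to the image of $K$, so it is torsion free. A torsion free module over a polynomial ring defines a vector bundle outside a set of codimension at least two [17]. Here that set is invariant under the complex Lorentz group, all of whose orbits other than the origin have codimension one. Thus $\mathcal F$ is a vector bundle over the non-zero complex momenta. Its restriction $V$ to the line (2.3.1) is therefore free.

Every regular section $u$ of this bundle belongs to $\mathcal F$. Indeed, $u^\dagger K$ is regular away from the origin and is therefore polynomial. It is gauge invariant and vanishes on the plane wave solutions. By (c) it equals $u'^\dagger K$ for a polynomial $u'$, and so $u=u'$.

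**The determinants.** By (c), $p^2$ times any gauge invariant expression is a combination of field equations. The gauge invariant expressions restrict onto the dual of $V$, so the inverse of the Gram matrix of $V$ has at most a simple pole at $t=0$. At helicity $J$, the order of the zero of the Gram determinant is therefore the number of plane wave solutions. By (2.3.2) there are no zeros at $t\neq0$.

The helicity $J$ part of $V$ is $\Lambda_{J-1/4}\oplus\bar Q_{\dot1}\Lambda_{J+1/4}$. If $k_\ell\ge0$ is the order of the zero on $\Lambda_\ell$, then $k_{J-1/4}+k_{J+1/4}$ is one for $|J|=2,\frac32$ and zero otherwise. The only solution is $k_{\pm7/4}=1$, with all other $k_\ell=0$.

**The reconstruction.** Let $\Phi$ be an isomorphism between the data $\Lambda$ of two formulations. We extend it to $V$ by requiring that it commute with $\bar Q_{\dot1}$. It then commutes with all the supercharges and with $J$ and $E_\pm$.

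The last three operators generate the stabiliser of the momentum $p(t)$ of (2.3.1) in $SL(2,\mathbb C)\times SL(2,\mathbb C)$. This stabiliser is connected, being $SL(2,\mathbb C)$ for $t\ne0$ and $\mathbb C^*\ltimes\mathbb C^2$ for $t=0$. Every non-zero momentum has the form $g\,p(t)$ with $t=\det p$. Hence

$$\Phi(g\,p(t))=g\,\Phi(t)\,g^{-1}\tag{A1.1}$$

is well defined. In the region $p_{1\dot1}\ne0$ one can choose $g$ to be a regular rational function of $p$, and the Lorentz transforms of this region cover all non-zero momenta. So $\Phi$ is an isomorphism of vector bundles, and therefore of the modules $\mathcal F$.

By covariance $\Phi$ preserves dimensions and commutes with the supercharges. It preserves the form for real momenta inside the forward light cone. As the form is polynomial, it preserves it everywhere.

The reality of the fields gives the conjugation $u(p)\mapsto\overline{u(-\bar p)}$. Conjugating $\Phi$ produces another isomorphism, which by the proviso of section 2.3 differs from $\Phi$ by a constant phase. After multiplication by a phase, $\Phi$ is therefore real.

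Finally, choose a minimal Lorentz covariant set of homogeneous generators of $\mathcal F$. Any set of fields consists, after an invertible local redefinition, of fields corresponding to these generators and of fields that do not appear in the action. This is the graded form of Nakayama's lemma. Thus $\Phi$ is an equivalence in the sense of section 2.1.

### Appendix A2. The component action

We use the chiral–linear duality [18], which was applied for $\vartheta=0$ and $\pi/2$ in [9,10]. With $P$ an unconstrained real superfield, consider

$$S'=S_*+\int d^8z\,\{PY_\vartheta-\tfrac32P^2+3PU\}.\tag{A2.1}$$

Eliminating $P$ gives $S_\vartheta$. For $P=e^{-i\vartheta}\sigma+e^{i\vartheta}\bar\sigma$ the last term vanishes, and by (2.2.5) the rest is $S_{\rm old}$.

We take the Wess–Zumino gauge for $H$ in which the graviton $h_{\mu\nu}$ is traceless [10]. The lowest component of $\sigma$ is proportional to $\varphi+i\varphi'$, where $\varphi$ restores the trace and $\varphi'$ compensates the chiral symmetry. The bosonic part of $S_{\rm old}$ is

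$$\mathcal L_{FP}(h+\eta\varphi)+\tfrac13(b_\mu-3\partial_\mu\varphi')^2-\tfrac13(M^2+N^2).\tag{A2.2}$$

We have $\mathcal L_{FP}(h+\eta\varphi)=\mathcal L_{FP}(h)-2v\cdot\partial\varphi+3(\partial\varphi)^2$. Thus $\varphi$ and $\varphi'$ have equal kinetic terms, as the $\sigma\bar\sigma$ term requires. Putting $u+iw=e^{-i\vartheta}(\varphi+i\varphi')$ and dropping $M$ and $N$, we obtain

$$\mathcal L_{FP}(h)-\tfrac13v^2+\tfrac13(3\partial u-\cos\vartheta\,v-\sin\vartheta\,b)^2+\tfrac13(3\partial w-\cos\vartheta\,b+\sin\vartheta\,v)^2 .\tag{A2.3}$$

A general $P$ differs from $e^{-i\vartheta}\sigma+{\rm c.c.}$ by a vector multiplet. The gradient $3\partial_\mu w$ becomes an arbitrary vector $C_\mu$, and there are also a gaugino and a $D$ field. On dimensional grounds the last two occur linearly in (A2.1). They are Lagrange multipliers which identify the spinor and scalar of $P$ with those of $U$, up to terms in $H$. In particular, the fermionic action is that of the old minimal theory.

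The vector $C_\mu$ couples to itself, to $v_\mu$, $b_\mu$ and $\partial_\mu u$, and to the conserved vector $G_\mu$ in $U$. No non-zero combination of $v_\mu$, $b_\mu$ and $\partial_\mu u$ is identically conserved. The couplings other than the one to $G_\mu$ are therefore fixed by their values for $C_\mu=3\partial_\mu w$. So we replace $3\partial w$ by $C$ in (A2.3) and, with a suitable normalisation of $G$, add $-\frac23C\cdot G$. Eliminating $C$ gives

$$\mathcal L_\vartheta=\mathcal L_{FP}(h)-\tfrac13v^2+\tfrac13(3\partial u-\cos\vartheta\,v-\sin\vartheta\,b)^2-\tfrac13G^2-\tfrac23G\cdot(\cos\vartheta\,b-\sin\vartheta\,v).\tag{A2.4}$$

For $\vartheta=0$ this is $\mathcal L_{FP}(h+\eta u)-\frac13G^2-\frac23G\cdot b$, the new minimal Lagrangian. For $\sin\vartheta\ne0$ we define

$$\tilde b=\sin\vartheta\,b+\cos\vartheta\,v-3\partial u-\cot\vartheta\,G,\qquad \tilde B=B/\sin\vartheta .\tag{A2.5}$$

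The field $u$ then appears only in a total derivative. Dropping the tildes gives (2.2.8).

**Property (c).** The field equations of (2.2.8) give $b=0$ and $\partial_{[\mu}(v-G)_{\nu]}=0$, so that $v-G=3\partial\varphi$. The $h$ equation and the identity $\partial\cdot G=0$ are then the traceless part and the trace of the Fierz–Pauli equation for $h+\eta\varphi$. Conversely, every Fierz–Pauli solution arises in this way, with $B$ fixed up to a $\lambda$ transformation. For $\vartheta=0$ one finds instead that $G=0$ and that $b$ is pure gauge. In both cases the solutions modulo gauge transformations are those of the Fierz–Pauli theory.

This argument uses only the Poincaré lemma, so it applies to polynomials in $p$, to plane waves with $p\neq0$ and to formal power series in $x$. The first case shows that (2.2.9) generates all the gauge transformations. The second gives the required helicities. The third shows that on shell every gauge invariant bosonic expression is a combination of derivatives of the Weyl tensor, and these are detected by plane waves. The fermions are those of the old minimal theory. Hence (c) holds.

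### Appendix A3. The action of $\rho_X$ on the translations

We take $\zeta=(\xi,0)$ in (3.4) and write $\xi'$ for the $\xi$ component of $\zeta'$. The operator $\xi\mapsto\xi'$ is unique, since there are no conformal Killing vectors of compact support. It is therefore Lorentz covariant.

For $\xi=a$ we have $R\zeta'=0$. Then $\xi'$ is a conformal Killing vector with $\partial^\nu(\partial_\nu\xi'_\mu-\partial_\mu\xi'_\nu)=0$, which excludes the special conformal transformations. By covariance $\xi'$ is a constant multiple of $a$. We must show that this multiple is zero.

Each part of $\rho_X$ of definite dimension is separately a symmetry of $S_{(2)}$. Only the part $\rho$ that preserves dimensions contributes to the multiple. It is a Lorentz scalar and at most linear in $x$. As $h$, $B$ and $b$ have dimensions one, one and two, its action on $h$ is the traceless part of

$$\begin{aligned}\rho h_{\mu\nu}={}&k_0h_{\mu\nu}+k_1\,x\cdot\partial h_{\mu\nu}+k_2\,\epsilon_{\rho\sigma\lambda(\mu}x^\rho\partial^\sigma h^\lambda{}_{\nu)}\\&+x^\rho\partial_{(\mu}\big(k_3h+k_4B+k_5{*B}\big)_{\nu)\rho}+x_{(\mu}y_{\nu)} .\end{aligned}\tag{A3.1}$$

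Here $y_\mu$ is a combination of $v_\mu$, $b_\mu$ and the divergences of $B$ and $*B$. The list is complete: $\partial h$ has four irreducible Lorentz components and $\partial B$ has four, and each gives one term.

We remove $k_3$, $k_4$ and $k_5$ by subtracting a field dependent gauge transformation, with parameter built from $x^\rho h_{\mu\rho}$, $x^\rho B_{\mu\rho}$ and $x^\rho{*B}_{\mu\rho}$. We remove $k_1$ by subtracting a multiple of the rigid dilatation $x\cdot\partial+\Delta$. These subtractions are symmetries of $S_{(2)}$ and they shift $k_0$. Neither changes $\xi'$ for constant $\xi$. The first changes $\zeta'$ by terms containing $R\zeta$, and the second by a multiple of $x\cdot\partial\zeta$.

We next evaluate $\langle\rho\phi,K\phi\rangle=0$ on an off-shell wave packet with $h$ transverse and traceless and $B=b=0$. Then $y=0$, and the only non-zero component of $K\phi$ is $\Box h_{\mu\nu}$. Thus

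$$\int d^4x\,\big(k_0h_{\mu\nu}+k_2\,\epsilon_{\rho\sigma\lambda\mu}x^\rho\partial^\sigma h^\lambda{}_\nu\big)\Box h^{\mu\nu}=0 .\tag{A3.2}$$

Translating the wave packet shows that the $k_2$ term must vanish by itself when $x^\rho$ is replaced by any constant vector. For timelike momentum the resulting operator is proportional to a component of the spin, which has non-zero eigenvalues. Hence $k_2=0$, and then $k_0=0$.

Only the last term of (A3.1) is left. Equation (3.4) now gives

$$\partial_\mu\xi'_\nu+\partial_\nu\xi'_\mu=x_{(\mu}y_{\nu)}+\text{trace},\tag{A3.3}$$

where $y$, evaluated on $R\zeta$, is a combination of $\Box\xi_\mu$ and $\partial_\mu\partial\cdot\xi$.

Take $\xi$ proportional to $e^{ip\cdot x}$ with $p^2\ne0$. The traceless part of $p_{(\mu}u_{\nu)}$ vanishes only for $u=0$, so $\xi'$ is $e^{ip\cdot x}$ times a polynomial of degree at most one. We contract (A3.3) with $n^\mu n^\nu$, where $n$ is a complex null vector orthogonal to $p$. The left-hand side becomes a constant times $e^{ip\cdot x}$, while the right-hand side is $(n\cdot x)(n\cdot y)$. Hence $n\cdot y=0$.

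These vectors $n$ span the space orthogonal to $p$. Therefore $y_\mu=k\,\partial_\mu\partial\cdot\xi$ for some constant $k$, and the unique solution of (A3.3) is

$$\xi'_\mu=\tfrac k2\,x_\mu\,\partial\cdot\xi .\tag{A3.4}$$

This vanishes for constant $\xi$, as was required in section 3.
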